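# Covering by models of determinacy from iterability alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sargsyan conjectured that, at suitable limits κ of Woodin cardinals, a Chang-type model of determinacy computes κ⁺ correctly. He verified this in hod mice and suggested that it should follow from unique iterability of the universe. We prove the determinacy and covering assertions from the unique and cofinal branch hypotheses, with no fine structure and no bound on the large cardinals of V. In fact V embeds elementarily into an inner model of a model of AD_ℝ that computes κ⁺. It follows that V itself has a symmetric extension satisfying AD_ℝ + Θ = κ. At measurable κ, the remaining conclusion of the conjecture can be arranged exactly when □_κ holds.

## 1. Introduction

Let κ be a limit of Woodin cardinals, let g ⊆ Col(ω,<κ) be V-generic, and put $\mathbb R^*=\bigcup_{\alpha<\kappa}\mathbb R^{V[g\restriction\alpha]}$. Let Γ = Hom\* consist of the sets A ⊆ ℝ\* such that A and its complement are projections of trees in some V[g↾α]. By Woodin's derived model theorem [St1], L(Γ,ℝ\*) satisfies AD⁺ and Γ is its class of Suslin, co-Suslin sets. In particular Γ is closed under projective definability.

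**Conjecture (Covering with Chang Models [Sa]).** Assume that there is no mouse with a long extender, and that there are unboundedly many Woodin cardinals and strong cardinals. Let κ be a limit of Woodin cardinals and of strong cardinals that is measurable or has cofinality ω. Then there is a transitive M ⊨ ZFC − Powerset such that:

- **(C1)** M ∩ Ord = κ⁺.
- **(C2)** M has a largest cardinal ν.
- **(C3)** For every g, in V(ℝ\*), $L(M,\bigcup_{\alpha<\nu}\alpha^\omega,\Gamma,\mathbb R^*)\models\mathsf{AD}$.
- **(C4)** If there is no inner model with a subcompact cardinal, then $L(M)\models\mathsf{ZFC}+\wp(\nu)=\wp(\nu)^M+\square_\nu$.

Sargsyan defines Γ from fully universally Baire sets, which gives the same class at a limit of strong cardinals. As in [Sa], where M is a premouse, M may carry a predicate.

### Previous results

Sargsyan's covering theorem [Sa] assumes that the universe is a hod mouse. So does its strengthening by Gappo, Müller and Sargsyan [GMS], which adds supercompactness measures. The Nairian models of [BLS, GoS] are built inside a given determinacy model and do not cover an ambient ZFC universe.

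Without fine structure, Gappo and Sargsyan [GaS] showed that the derived model of a self-iterable universe at an inaccessible limit of Woodin cardinals satisfies AD_ℝ + "Θ is regular". Woodin [W] and Larson, Sargsyan and Wilson [LSW] constructed determinacy models with further structure above Θ from large cardinals. None of these results computes κ⁺.

The paper [Sa] ends by suggesting that the conjecture should follow if V has a unique universally Baire iteration strategy.

### The hypothesis

A short extender E of length ν is *nice* if ν is inaccessible and not measurable, $V_\nu\subseteq\mathrm{Ult}(V,E)$, and $\nu<j_E(\mathrm{crit}\,E)$. Consider normal iteration trees of length <κ that use nice extenders from $V_\kappa$ and its images, with critical points above a fixed η₀ < κ.

**IH(κ).** For some η₀ < κ, the following holds whenever M is V or the last model of a finite stack of such trees. Every such tree on M of limit length has exactly one cofinal wellfounded branch, and successor steps produce wellfounded models.

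These are the unique and cofinal branch hypotheses of Martin and Steel [MS] for nice trees, called strong unique iterability in [St3]. Only trees in V are involved. Nothing is assumed about universal Baireness or generic extensions.

### Results

For an inner model W and a transitive set X, let W(X) be the least inner model of ZF containing W and X. It is the union of the continuous hierarchy $N_0=X$, $N_{\alpha+1}=\mathrm{Def}(N_\alpha)\cup V_\alpha^W$. We write W(Γ) when X is the transitive closure of {Γ}.

**Theorem A.** *Let κ be a limit of Woodin cardinals and assume IH(κ). There is a definable elementary embedding $\pi:V\to V_\infty\subseteq V$ such that, for every g, the model $N=V_\infty(\Gamma)$ has the following properties. Here Θ = Θ^N and κ⁺ = (κ⁺)^V.*

1. *$\wp(\mathbb R)^N=\Gamma$, and N ⊨ AD⁺ + AD_ℝ.*
2. *π(κ) = Θ and $(\Theta^+)^{V_\infty}=(\Theta^+)^N=\kappa^+$. Every set of ordinals of size at most κ in V[g] is contained in a set that has size at most Θ in $V_\infty$.*
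3. *If κ is regular, then N is closed under ω-sequences in V[g], and Θ is regular in N.*
4. *Every set of ordinals definable in $(N,\in,V_\infty,\Gamma)$ from parameters in $V_\infty$ belongs to $V_\infty$.*

**Theorem B.** *Under the same hypotheses, V has a symmetric extension, by a forcing of size less than $\beth_\omega(\kappa)$, that satisfies AD⁺ + AD_ℝ + Θ = κ. If κ is regular, it also satisfies DC + "Θ is regular".*

The determinacy model in Theorem B contains all of V. By the Lévy–Solovay argument it retains the large cardinals above κ, such as extendible cardinals. So any large cardinal of this kind that is consistent with IH(κ) below it is consistent with AD_ℝ.

**Theorem C.** *Let κ be a limit of Woodin cardinals and assume IH(κ).*

1. *If κ is regular, in particular if it is measurable, then some M satisfies (C1)–(C3). It can be chosen to satisfy the conclusion of (C4) as well if and only if □_κ holds.*
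2. *If cf(κ) = ω, the same holds with $\alpha^\omega$ computed in L(Γ,ℝ\*). Some such correction is necessary: with $\alpha^\omega$ computed in V(ℝ\*), ZFC refutes (C1)–(C3).*
3. *If κ is a measurable Woodin cardinal and the strategic branch hypothesis SBH_κ of [NS] also holds, then some M satisfies (C1)–(C4).*

Theorem A also shows that $L(\mathrm{Ord}^\omega,\Gamma,\mathbb R^*)$ satisfies AD_ℝ + "Θ is regular" whenever κ is regular and IH(κ) holds. This is the conclusion of [GMS, Conjecture 1.4(1)].

We do not remove the iterability hypothesis. The conjecture at measurable cardinals under its original assumptions remains open.

**Method.** The invariance argument in Section 4 adapts that of [Sa]. The obstacle to running it in V is that coarse models cannot in general be compared. We build a coherent sequence with at most one extender of each length and a maximality property that replaces the initial segment condition. Iterates by this sequence can be compared. Normalization is used to compare iterates of a single mouse in [Sch2], and our argument is a coarse counterpart of that idea.

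## 2. A coherent sequence

Increase η₀ so that η₀ ≥ cf(κ) if κ is singular. Fix pairwise disjoint intervals (η,δ), called *windows*, with η₀ ≤ η < δ < κ, whose *tops* δ are Woodin and cofinal in κ.

Let D be the set of inaccessibles that lie in a window and are not limits of inaccessibles. Choose a function t on D with $t(\nu)\in V_\nu$ such that $t[D\cap(\eta,\delta)]=V_\delta$ for each window (η,δ).

We define a partial function F on D by recursion. Suppose ν lies in the window (η,δ) and t(ν) = (μ,ξ,B), where η < μ < ξ and $B\subseteq V_\xi$. A *candidate at ν* is a nice extender E with critical point μ and length ν such that

$$j_E(B\cap V_\mu)\cap V_\xi=B,\qquad j_E(t\restriction\mu)\restriction(\nu+1)=t\restriction(\nu+1),\qquad j_E(F\restriction\mu)\restriction\nu=F\restriction\nu .$$

If there is a candidate, let F(ν) be one with $j_E(\mu)$ least. In all other cases F(ν) is undefined. Given the window, whether E is a candidate depends only on E, $V_\nu$, t↾(ν+1) and F↾ν.

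**Lemma 2.1.**

(a) *If E = F(ν), then $j_E(F)\restriction(\nu+1)=F\restriction\nu$.*

(b) *F witnesses that each top is Woodin. That is, if (η,δ) is a window and $A\subseteq V_\delta$, there is μ ∈ (η,δ) such that for every ξ ∈ (μ,δ) some extender E of F has critical point μ, has length above ξ, and satisfies $j_E(A)\cap V_\xi=A\cap V_\xi$.*

*Proof.* (a) We need only show that $\nu\notin\mathrm{dom}\,j_E(F)$. Otherwise $E'=j_E(F)(\nu)$ is a candidate at ν in Ult(V,E), and hence in V. But $j_{E'}(\mu)<(\nu^+)^{\mathrm{Ult}(V,E)}\le j_E(\mu)$, contradicting the choice of E.

(b) Let μ ∈ (η,δ) be <δ-strong for A, t↾δ and F↾δ. Given ξ, choose ν in the window with $t(\nu)=(\mu,\xi,A\cap V_\xi)$. Take j witnessing this strength up to ν+ω, and let E be its derived extender of length ν.

The factor map from Ult(V,E) to the target of j is the identity on $V_\nu$. It also fixes ν, because ν is the least inaccessible above some smaller ordinal. So E is a candidate at ν. Thus F(ν) is defined, and it is as required. ∎

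From now on, models carry their versions of t, F and the windows. A *tree* is a normal iteration tree using extenders from the images of F. Thus $E_\xi=F^{M_\xi}(\nu_\xi)$, the lengths $\nu_\xi$ strictly increase, and $E_\xi$ is applied to the first $M_\zeta$ with $\mathrm{crit}\,E_\xi<\nu_\zeta$.

By Lemma 2.1(a) and the usual induction, for ξ < ζ the models $M_\xi$ and $M_\zeta$ have the same $V_{\nu_\xi}$ and the same $t\restriction(\nu_\xi+1)$, and

$$F^{M_\zeta}\restriction(\nu_\xi+1)=F^{M_\xi}\restriction\nu_\xi. \tag{1}$$

**Lemma 2.2.** *Consider a family of trees of successor length on one model, all by one strategy and not all equal. Let ν be the least length used in some but not all of them. Their last models have the same $V_\nu$, t↾(ν+1) and F↾ν. Those whose tree uses length ν have ν ∉ dom F. The others have ν ∈ dom F, with the same F(ν).*

*Proof.* There is at most one extender of each length. So the trees coincide until the lengths below ν are exhausted, and they reach a common model in which F(ν) is defined. Now apply (1) and the accompanying agreement. ∎

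Let δ be a top of M. A tree on M is *below δ* if $\nu_\xi<i_{0,\xi}(\delta)$ for all ξ. It is *above γ* if all its critical points exceed γ. It is *in* (η,δ) if it is above η and below δ. We use three elementary observations.

- **Splitting.** No extender of F overlaps a top. So every tree of successor length is a tree below δ followed by a tree above the image of δ.
- **Generation.** A tree below δ is determined by its restriction to $V_\delta^M$. If i : M → R is its iteration map, every element of R has the form i(f)(a), where f ∈ M, $\mathrm{dom}\,f\in V_\delta^M$ and $a\in V^R_{i(\delta)}$.
- **Continuity.** Iteration maps are continuous at κ, by the choice of η₀.

For a window w = (η,δ), let $\mathbb B_w$ be Woodin's extender algebra on ω generators, built from the extenders of F in w (see [St2, §7.2]). By Lemma 2.1(b) it is a δ-c.c. complete Boolean algebra. Its elements are represented by infinitary formulas in $V_\delta$, and every real satisfying its axioms is generic.

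Any real can be made generic by a tree in w. In any ZFC model where this genericity iteration can be carried out, it stops before the successor of the size of the initial $V_\delta$.

## 3. Comparing iterates

Each assertion of Theorem A is first order, or is a scheme of first order assertions. So we may prove it in a countable model.

Fix a sufficiently elementary $V_\theta$ with cf(θ) > κ. Fix an elementary $e:P\to V_\theta$, with P countable and transitive and with the objects of Section 2 in its range. Until Section 6, the symbols κ, t and F denote the versions in P. Generic filters over countable models are chosen in V.

Let Σ be the following strategy for finite stacks on P: a stack is by Σ if its copy under e has wellfounded models. By IH, it applies to trees of length at most ω₁+1. An *iterate* is the last model of a finite stack of countable trees by Σ.

### Quoted results

We use the theory of tree embeddings of Schlutzenberg and Steel. By Lemma 2.1(a), our models are slightly coherent weak coarse premice in the sense of [Sch1, §3].

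A *tree embedding* of 𝒯 into 𝒳 [Sch1, §4] consists of a map on nodes and elementary embeddings of the models of 𝒯 into models of 𝒳, respecting extenders and tree structure. For countable trees, the existence of a tree embedding is Σ¹₁ in the codes. For trees below δ it depends only on the restrictions to $V_\delta$. A Skolem hull of a tree embeds into that tree.

A strategy has *strong hull condensation* if every tree that embeds into a tree by the strategy is itself by the strategy. A strategy that picks unique wellfounded branches clearly has this property.

**Fact 3.1** (embedding normalization; [Sch1, §9], [St3, Chapters 6–7]). *Let Φ be a strategy for countable trees on M with strong hull condensation, and let 𝒯 be by Φ with last model R. There is a strategy Υ for R with the following properties.*

- *Each 𝒰 by Υ yields, by an absolute construction, a tree W(𝒯,𝒰) on M by Φ.*
- *If 𝒰 has successor length, the construction gives an elementary map ς from the last model of 𝒰 to that of W(𝒯,𝒰), with $\varsigma\circ i^{\mathcal U}\circ i^{\mathcal T}=i^{W(\mathcal T,\mathcal U)}$.*
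- *If 𝒰 has limit length, Υ(𝒰) is computed from Φ(W(𝒯,𝒰)) by an absolute procedure.*

*This construction commutes with copying, and so do tree embeddings. In particular, strong hull condensation passes to pullback strategies.*

**Fact 3.2** (generic extension of strategies; [Sch1, §7]). *Let Ω be regular and uncountable, let Φ be an (Ω+1)-strategy with strong hull condensation, and let G be generic for an Ω-c.c. forcing. In V[G], Φ extends to an (Ω+1)-strategy Φ′ such that every tree by Φ′ of successor length <Ω embeds into a tree in V that is by Φ and has length <Ω.*

### Exact normalization

For nice coarse trees, embedding normalization loses nothing. This observation goes back to Steel's work on normalization. We include the proof.

**Lemma 3.3.** *For our trees, the map ς in Fact 3.1 is the identity.*

*Proof.* Recall the construction. It produces trees $\mathcal W_\gamma$ with last models $R_\gamma$ and maps $\varsigma_\gamma:M^{\mathcal U}_\gamma\to R_\gamma$. It starts with $\mathcal W_0=\mathcal T$ and takes direct limits at limit stages. So it suffices to treat the step from γ to γ+1, assuming the earlier maps are identities.

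Let $G=E^{\mathcal U}_\gamma$ have critical point μ and length ν, and let β be the 𝒰-predecessor of γ+1. Write $M_\xi,E_\xi,\nu_\xi$ for the data of $\mathcal W_\beta$.

The tree $\mathcal W_{\gamma+1}$ follows $\mathcal W_\gamma$ up to the first model with G on its sequence. It then applies G to the model $M_b$ prescribed by normality. This model is shared with $\mathcal W_\beta$, and $\mu<\nu_\xi$ for ξ ≥ b.

The rest of $\mathcal W_\beta$ is then copied. This gives maps $\tau_\xi:M_\xi\to M'_\xi$ for ξ ≥ b, starting with $\tau_b=j_G$. If $E_\xi$ was applied to $M_\zeta$, then $\tau_\xi(E_\xi)$ is applied to $M_\zeta$ when $\mathrm{crit}\,E_\xi<\mu$, and to $M'_\zeta$ otherwise. The shift lemma gives $\tau_{\xi+1}$, which agrees with $\tau_\xi$ on $V_{\nu_\xi}^{M_\xi}$. Finally, $\varsigma_{\gamma+1}$ is the factor map from $\mathrm{Ult}(R_\beta,G)$ determined by the last $\tau_\xi$.

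All the $\tau_\xi$ agree with $j_G$ on $V_{\mu+1}^{M_b}$. It therefore suffices to prove that

$$M'_\xi=H_\xi:=\{\tau_\xi(f)(c): f\in M_\xi,\ c\in[\nu]^{<\omega}\}.$$

This holds at b and passes to direct limits. Assume it holds up to ξ, and let i and i′ be the ultrapower maps producing $M_{\xi+1}$ and $M'_{\xi+1}$. The model $M'_{\xi+1}$ is generated by ran i′ and the ordinals below $\tau_\xi(\nu_\xi)$. We show that the elementary substructure $H_{\xi+1}$ contains both.

An ordinal below $\tau_\xi(\nu_\xi)$ is $\tau_\xi(f)(c)$ for some $f:[\mu]^{|c|}\to\nu_\xi$ in $M_\xi$. Since $\nu_\xi$ is regular there, $f\in V_{\nu_\xi}^{M_\xi}$. Hence $\tau_\xi(f)=\tau_{\xi+1}(f)$, and the ordinal is in $H_{\xi+1}$.

If $\mathrm{crit}\,E_\xi<\mu$, then $i'=\tau_{\xi+1}\circ i$, so $\mathrm{ran}\,i'\subseteq H_{\xi+1}$. Otherwise $\mathrm{crit}\,i'\ge j_G(\mu)>\nu$, and so

$$i'(\tau_\zeta(f)(c))=\tau_{\xi+1}(i(f))(c)\in H_{\xi+1}.$$

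Since $M'_\zeta=H_\zeta$, again $\mathrm{ran}\,i'\subseteq H_{\xi+1}$. ∎

The construction also shows that if 𝒯 is below δ and 𝒰 is below $i^{\mathcal T}(\delta)$, then W(𝒯,𝒰) is below δ.

**Lemma 3.4.** *Let M be an iterate and R an iterate of M.*

(a) *A unique tree by the tail of Σ leads from M to R. The iteration map $i_{M,R}$ and the tail strategy $\Sigma_R$ do not depend on the stack used. Each $\Sigma_R$ has strong hull condensation.*

(b) *$\Sigma_M$ is the pullback of $\Sigma_R$ under $i_{M,R}$.*

(c) *If 𝒳 is a tree in M whose models M regards as wellfounded, then 𝒳 is by $\Sigma_M$.*

*Proof.* (a) Each tail of Σ is the pullback of a unique wellfounded branch strategy, so it has strong hull condensation.

Apply Fact 3.1 to a tail and a tree 𝒯. If 𝒰 is by Υ, then the models of the copy of 𝒰 embed into wellfounded models, since normalization commutes with copying. So Υ is the tail of Σ after 𝒯.

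By Lemma 3.3, the stack ⟨𝒯,𝒰⟩ and the tree W(𝒯,𝒰) have the same last model, iteration map and final copy map. Hence every finite stack reduces to a single tree. By Lemma 2.2, that tree is determined by its last model.

(b) Let $e_M$ and $e_R$ be the copy maps into iterates of $V_\theta$. Then $e_R\circ i_{M,R}=i^*\circ e_M$ for an iteration map $i^*$. If the copy of a tree under this composition has wellfounded models, so does its copy under $e_M$. So every tree by the pullback is by $\Sigma_M$. Both strategies are total, so they are equal.

(c) The node map $\xi\mapsto e_M(\xi)$ embeds the models of the $e_M$-copy of 𝒳 into those of $e_M(\mathcal X)$, which are wellfounded. ∎

### The strategy in a symmetric collapse

Let M be an iterate and let h ⊆ Col(ω,<κ^M) be M-generic. Let $\mathbb R^*_h$, Γ(M,h) and HC be the reals, the class Γ and the hereditarily countable sets of $M(\mathbb R^*_h)$. Definability in an extension of M allows a predicate for M.

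A tree is *small* if it is below some top δ and its restriction to $V_\delta$ lies in HC. Let 𝒟(M,h) be the set of iterates reached from M by small trees. Normalization preserves smallness, and $\kappa^R=\kappa^M$ for R ∈ 𝒟(M,h).

For such an R and a top δ of R, let $\Lambda_{R,\delta}\subseteq\mathrm{HC}$ be the set of restrictions to $V^R_\delta$ of small trees below δ that have successor length and are by $\Sigma_R$. We say that a set is *projective in* Λ if it is definable with parameters over (HC,∈,Λ). Normalization and Lemma 3.4(b) give:

> **(2)** Each $\Lambda_{R,\delta}$ is projective in some $\Lambda_{M,\delta'}$. Each $\Lambda_{M,\delta}$ is projective in $\Lambda_{R,i_{M,R}(\delta)}$.

**Lemma 3.5.**

(a) *For α < κ^M, the restriction of $\Sigma_M$ to small trees in M[h↾α] takes values in M[h↾α] and is definable there, uniformly in M, h and α. The same holds for $\Sigma_R$ when the small tree from M to R lies in M[h↾α].*

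(b) *Γ(M,h) consists exactly of the sets of reals projective in some $\Lambda_{M,\delta}$.*

*Proof.* (a) M satisfies IH(κ^M). Inside M, apply Fact 3.2 to the wellfounded branch strategy of a sufficiently elementary rank initial segment, taking Ω < κ^M regular and as large as needed. Every tree of successor length <Ω by the extended strategy embeds into a tree in M with wellfounded models. By Lemma 3.4(a),(c), it is by $\Sigma_M$.

So the extended strategy agrees with $\Sigma_M$. A small tree of successor length in M[h↾α] is therefore by $\Sigma_M$ exactly when it embeds there into a tree in M with wellfounded models. The assertion about $\Sigma_R$ follows from Fact 3.1.

(b) We first show that the set of codes of $\Lambda_{M,\delta}$ is in Γ(M,h). Let K ∈ M be the set of restrictions to $V_\delta^M$ of those trees in M that are below δ, have length <κ^M, and have wellfounded models.

Fix α with δ < α < κ^M. In M[h↾α], form the tree of attempts to find a code for 𝒯 together with:

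- a countable transitive $\bar M$ and an elementary $\tau:\bar M\to V^M_{\kappa^M}$ that is the identity on $V_\delta^M\cup\{V_\delta^M\}$;
- some $\bar{\mathcal X}\in\bar M$ with $\tau(\bar{\mathcal X})\in K$;
- a real witnessing that 𝒯 embeds into $\bar{\mathcal X}$.

By strong hull condensation, every 𝒯 found in this way is by $\Sigma_M$. By the proof of (a), every member of $\Lambda_{M,\delta}$ is found.

A tree 𝒯 ∈ HC of successor length on $V_\delta^M$ lies outside $\Lambda_{M,\delta}$ exactly when, for some limit λ, there is a cofinal branch $c\ne[0,\lambda)_{\mathcal T}$ with $(\mathcal T\restriction\lambda)^\frown c\in\Lambda_{M,\delta}$. So the complement of the code set is also the projection of a tree in M[h↾α]. Hence the code set, and every set of reals projective in it, is in Γ(M,h).

Conversely, let A and its complement be the projections of T, T′ ∈ M[h↾α]. Fix a name $\dot T$ for T, a real x coding h↾α, and a window w = (η,δ) above α. Let $\varphi\in\mathbb B_w$ be the Boolean value of the statement: the generic real is a pair ⟨x′,y⟩, where x′ codes a filter G ⊆ Col(ω,<α) generic over the ground model and $y\in p[\dot T_G]$.

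Let i : M → S come from a small tree in w that makes ⟨x,y⟩ generic. Such a tree exists for every $y\in\mathbb R^*_h$, by (a). The map i lifts to M[h↾α]. We have p[T] ⊆ p[i(T)] and p[T′] ⊆ p[i(T′)], and the two larger sets are disjoint by absoluteness. So y ∈ A if and only if ⟨x,y⟩ ⊨ i(φ). Quantifying over these trees defines A from $\Lambda_{M,\delta}$. ∎

**Lemma 3.6 (comparison).** *Any countably many iterates $R_n$ of an iterate M have a common iterate. Any two members of 𝒟(M,h) have a common iterate reached from both by small trees. If the two were reached by trees below δ, then so is the common iterate.*

*Proof.* We build trees $\mathcal U_n$ on $R_n$ simultaneously, using $\Sigma_{R_n}$ at limits. At stage γ, each current model is reached from M by a single tree, by Lemma 3.4. If the current models are all equal, we stop. Otherwise Lemma 2.2 gives an ordinal $\nu_\gamma$, which is the least disagreement among the sets dom F. We use $F(\nu_\gamma)$ in those $\mathcal U_n$ whose current model has it. At least one tree does not move.

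After this step, all current models agree on $F\restriction(\nu_\gamma+1)$ and omit $\nu_\gamma$ from dom F. By (1), the $\nu_\gamma$ strictly increase, so the $\mathcal U_n$ are normal. If the original trees are below δ, then by induction all the trees involved stay below the images of δ.

For the first assertion, work in V and put λ = ω₁. For the second, work in some M[h↾α] containing the two trees, which is possible by Lemma 3.5(a). In that case cut the models at the images of δ, and let λ < κ^M be a regular uncountable cardinal above their sizes.

Suppose the process lasts λ stages. The $\nu_\gamma$ are cofinal in λ, and $\nu_\gamma$ belongs to every model current at stage γ. So every $\mathcal U_n$ moves cofinally often. Add the final branches.

The usual reflection argument gives γ < λ that lies on all the final branches, such that the maps $i^{\mathcal U_n}_{\gamma,\lambda}$ have critical point γ and agree on the common power set of γ. Let $G_n$ be the first extender used after γ on the branch of $\mathcal U_n$. Then the $G_n$ are initial segments of one extender.

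Choose $G_m$ of least length ν. Choose n such that $\mathcal U_n$ did not move at the stage when $G_m$ was used. Then $G_n$ is longer, and $G_m=G_n\restriction\nu$.

Let S be the model from which $G_n$ was taken. It contains $G_m$. It has the same $V_\nu$, t↾(ν+1) and F↾ν as the model from which $G_m$ was taken. Both ν and $\mathrm{crit}\,G_m$ lie in the window of $G_n$. So $G_m$ is a candidate at ν in S, and therefore $\nu\in\mathrm{dom}\,F^S$. But ν was removed from dom F in all the models at the earlier stage, a contradiction. ∎

## 4. The direct limit and its invariance

By Lemmas 3.4 and 3.6, the iterates of P form a commuting, countably directed system. Let $M^*$ be its direct limit, which is therefore wellfounded, and let $\rho_R:R\to M^*$ be the limit maps.

**Lemma 4.1.** *Let δ be a top of P. Suppose the iterates R and S satisfy $i_{P,R}(\delta)=i_{P,S}(\delta)=\delta'$ and have the same $V_{\delta'}$ and F↾δ′. Then $\rho_R$ and $\rho_S$ agree on $V_{\delta'}^R$.*

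*Proof.* Split the trees from P to R and to S at δ. By Lemma 2.2 the lower parts are equal, with last model P′, say. The maps from P′ to R and to S are the identity on $V_{\delta'}^{P'}$. So both $\rho_R$ and $\rho_S$ agree there with $\rho_{P'}$. ∎

For M and h as above, put

$$Y(M,h)=\bigcup\{\mathrm{ran}\,\rho_R:R\in\mathcal D(M,h)\}\prec M^* .$$

Its transitive collapse is the direct limit of 𝒟(M,h) under small iterations. By Lemma 3.5(a), this limit and its limit maps are uniformly definable classes of $M(\mathbb R^*_h)$.

Fix a P-generic g. Write 𝒟 = 𝒟(P,g), Γ = Γ(P,g) and $\mathbb R^*=\mathbb R^*_g$. Let $V_\infty$ be the direct limit of 𝒟, with maps $\pi_R:R\to V_\infty$, and put

$$\pi=\pi_P,\qquad N=V_\infty(\Gamma),\qquad \mathcal N=(N,\in,V_\infty,\Gamma).$$

The hierarchy defining N gives a surjection from $V_\infty\times\Gamma$ onto N that is definable in 𝒩.

**Lemma 4.2 (invariance).** *Let S ∈ 𝒟 and γ < κ. There are an iterate Q of S, by a tree above γ, and a Q-generic h such that*

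$$\kappa^Q=\kappa,\qquad \mathbb R^*_h=\mathbb R^*,\qquad \Gamma(Q,h)=\Gamma,\qquad Y(Q,h)=Y(P,g).$$

*Proof.* In V, enumerate ℝ\* as $\langle z_n:n<\omega\rangle$ and fix an increasing sequence $\langle\alpha_n:n<\omega\rangle$ cofinal in κ.

Put $Q_0=S$. Given $Q_n$, choose a window $(\eta_n,\delta_n)$ of $Q_n$ with $\eta_n$ above γ, above $i_{P,Q_n}(\alpha_n)$, and above the images of the earlier windows. Iterate in this window by a small tree to make $z_n$ generic, obtaining $Q_{n+1}\in\mathcal D$.

The concatenation of these trees is a tree on S. It either has a last model or has just one cofinal branch. So the direct limit Q of the $Q_n$ is an iterate of S. The map $i_{Q_n,Q}$ is the identity on $V_{\eta_n+1}^{Q_n}$. Hence $i_{P,Q}(\alpha_n)<\kappa$ for each n, and $\kappa^Q=\kappa$ by continuity.

Every z ∈ ℝ\* is generic over Q for a forcing of size <κ, and the reals of Q[z] belong to ℝ\*. Every $V^Q_\alpha$ with α < κ lies in HC. The standard construction of a symmetric collapse therefore gives a Q-generic h with $\mathbb R^*_h=\mathbb R^*$. In particular P(ℝ\*) and Q(ℝ\*) have the same HC.

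Fix a top δ of P and n with $\alpha_n>\delta$. Put $\delta'=i_{P,Q_n}(\delta)=i_{P,Q}(\delta)$. By Lemma 3.4(b),

$$\Lambda_{Q,\delta'}=\Lambda_{Q_n,\delta'}. \tag{3}$$

The tops δ′ obtained in this way are cofinal in κ. So (2), (3) and Lemma 3.5(b) give Γ(Q,h) = Γ.

For $M\in\{P,Q_n,Q\}$, let $Z_\delta(M)$ be the union of the sets $\rho_R[V^R_{i_{P,R}(\delta)}]$, where R ranges over the iterates of M by small trees. By splitting, only trees below $i_{P,M}(\delta)$ matter. So (3) and Lemma 4.1 give $Z_\delta(Q)=Z_\delta(Q_n)$. Directedness of 𝒟 gives $Z_\delta(Q_n)=Z_\delta(P)$.

By generation, Y(P,g) is generated by $\mathrm{ran}\,\rho_P$ and the sets $Z_\delta(P)$. Likewise Y(Q,h) is generated by $\mathrm{ran}\,\rho_Q$ and the same sets. Finally,

$$\mathrm{ran}\,\rho_P\subseteq\mathrm{ran}\,\rho_Q=\bigcup_n\mathrm{ran}\,\rho_{Q_n}\subseteq Y(P,g).$$

Hence Y(Q,h) = Y(P,g). ∎

For a formula ψ, let ψ\*(z,a,δ) be the following statement, in the language with a predicate for the ground model:

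> Col(ω,<κ) forces that, when 𝒩, π and $\Lambda_\delta$ are defined from the ground model in the symmetric extension, $\mathcal N\models\psi(z,\pi(a),\Lambda_\delta)$.

**Lemma 4.3.** *Let S ∈ 𝒟, let a ∈ S, and let δ be a top of S. If z ∈ ℝ\* is generic over S for a forcing of size <κ, then*

$$\mathcal N\models\psi(z,\pi_S(a),\Lambda_{S,\delta})\iff S[z]\models\psi^*(z,a,\delta).$$

*Proof.* Take Q and h from Lemma 4.2, with γ above δ and above the rank of the forcing. Then $i_{S,Q}$ lifts to an elementary map S[z] → Q[z], and Q(ℝ\*) is a symmetric collapse of Q[z].

By Lemma 4.2, Q(ℝ\*) defines the same structure 𝒩. Its version of π sends $i_{S,Q}(a)$ to $\pi_S(a)$, because $\rho_Q\circ i_{S,Q}=\rho_S$. Also $\Lambda_{Q,\delta}=\Lambda_{S,\delta}$. The equivalence follows by homogeneity of the collapse. ∎

## 5. Proof of Theorem A

If c ∈ P is a set of ordinals, then π(c) is definable in P(ℝ\*) from parameters in P. By homogeneity π(c) ∈ P, and its value does not depend on g. Every set in P is coded by a set of ordinals, and $V_\infty=\bigcup_\alpha\pi(V_\alpha^P)$. So $V_\infty\subseteq P$, and π is definable in P.

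**Part 1.** Let A ∈ N be a set of reals. It is definable in 𝒩 from an element of $V_\infty$ and an element of Γ. By Lemma 3.5(b) and (2), there are R ∈ 𝒟, a ∈ R, a top δ₀ of R, a real x and a formula ψ such that

$$y\in A\iff\mathcal N\models\psi(\langle x,y\rangle,\pi_R(a),\Lambda_{R,\delta_0}).$$

Choose a window w = (η,δ₁) of R above δ₀. In R, let $\varphi\in\mathbb B_w$ be the Boolean value of $\psi^*(\dot z,a,\delta_0)$, where $\dot z$ names the generic real.

Let i : R → S come from any small tree in w that makes z = ⟨x,y⟩ generic. Then $\pi_S(i(a))=\pi_R(a)$ and $\Lambda_{S,\delta_0}=\Lambda_{R,\delta_0}$. By Lemma 4.3,

$$y\in A\iff S[z]\models\psi^*(z,i(a),\delta_0)\iff z\models i(\varphi).$$

Such a tree exists for every y. So A is projective in $\Lambda_{R,\delta_1}$, and A ∈ Γ.

Thus $\wp(\mathbb R)^N=\Gamma$. By the derived model theorem, N satisfies AD⁺ and all its sets of reals are Suslin. By the theorem of Martin and Woodin that AD together with "every set of reals is Suslin" implies AD_ℝ, we get N ⊨ AD_ℝ.

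**Part 2.** Let δ be a top of P. By splitting, each ordinal below π(δ) is $\pi_R(\xi)$, where R is reached by a tree in $\Lambda_{P,\delta}$ and $\xi<i_{P,R}(\delta)$. The order between two such ordinals is found by comparison below δ. So π(δ) is the length of a prewellorder projective in $\Lambda_{P,\delta}$, and π(δ) < Θ.

In P[g], the set ℝ\* has size |κ| and κ⁺ is a cardinal, so Θ ≤ κ⁺. By continuity, π(κ) is the supremum of the π(δ). Hence π(κ) ≤ Θ. Also π(κ) < κ⁺, because π is definable in P and κ⁺ is regular there.

Every element of $V_\infty$ has the form π(f)(a) with $\mathrm{dom}\,f\in V_\kappa^P$. So π is continuous at κ⁺. For α < κ⁺, elementarity gives $|\pi(\alpha)|\le\pi(\kappa)$ in $V_\infty$, so π(α) < κ⁺. Therefore

$$(\pi(\kappa)^+)^{V_\infty}=\pi(\kappa^+)=\kappa^+ .$$

So N has no cardinals strictly between π(κ) and κ⁺. Under AD, Θ is a limit cardinal. Hence Θ = π(κ), and $(\Theta^+)^N=\kappa^+$.

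For covering, the chain condition of the collapse lets us assume that the given set X lies in P. Choose a family 𝓕 ∈ P of at most κ functions that represent its elements as above. Then

$$X\subseteq\{u(a):u\in\pi(\mathcal F),\ a\in V_\Theta^{V_\infty}\cap\mathrm{dom}\,u\},$$

and this set has size at most Θ in $V_\infty$.

**Part 3.** Let κ be regular. In P[g], ℝ\* is the set of all reals and cf(Θ) = κ = ω₁. Every countable subset of Θ is bounded, so it is coded by a real relative to a prewellorder in Γ. Hence $\Theta^\omega\subseteq N$.

Let $\langle s_n\rangle\in P[g]$ be a sequence from $V_\infty$. Write $s_n=\pi(f_n)(\xi_n)$ with $\xi_n<\Theta$. By the κ-c.c., there is a sequence $\vec f\in P$ of length <κ with $f_n=\vec f(\alpha_n)$ for suitable $\alpha_n$. Then $s_n=\pi(\vec f)(\pi(\alpha_n))(\xi_n)$, so $\langle s_n\rangle\in N$.

Countably many sets in Γ are all projective in a single $\Lambda_{P,\delta}$, and one real codes their definitions. So $\Gamma^\omega\subseteq N$. The surjection from $V_\infty\times\Gamma$ now shows that N is closed under ω-sequences.

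For the regularity of Θ, let f : ℝ\* → Θ be in N. We show that f is bounded. Choose R, a, δ₀, x and w for a definition of f as in Part 1. Choose ψ so that, for every ordinal ξ,

$$f(y)<\xi\iff\mathcal N\models\psi(\langle x,y\rangle,(\pi_R(a),\xi),\Lambda_{R,\delta_0}).$$

In R, consider the $\mathbb B_w$-name for the least β < κ satisfying $\psi^*(\dot z,(a,\beta),\delta_0)$, if there is one. By the chain condition, its possible values are bounded by some β₀ < κ.

Given y, take i : R → S as in Part 1. Since $\pi_S[\kappa]$ is cofinal in Θ, there is a least β with $f(y)<\pi_S(\beta)$. By Lemma 4.3, β < i(β₀). So $f(y)<\pi_R(\beta_0)<\Theta$ for every y.

**Part 4.** Apply Lemma 4.3 to formulas that mention neither z nor Λ. For $p=\pi_R(a)$,

$$\mathcal N\models\psi(p)\iff R\models\psi^*(a)\iff V_\infty\models\psi^*(p).$$

So every relation on $V_\infty$ that is definable in 𝒩 from parameters in $V_\infty$ is definable in $V_\infty$. ∎

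## 6. Proofs of Theorems B and C

We return to V and the original κ.

**Proof of Theorem B.** Let X be the transitive closure of {Γ}, and let G ⊆ Col(ω,X) be generic over V[g]. Then $N[G]=V_\infty[r]$, where r is the real coding (X,∈) through G.

By homogeneity and Theorem A(4), every set of ordinals definable in $(N[G],\in,N,V_\infty,\Gamma)$ from parameters in $V_\infty$ belongs to $V_\infty$. Vopěnka's argument now applies. The algebra of sets of reals of N[G] that are definable in this way has an isomorphic copy in $V_\infty$, and $V_\infty[r]$ lies in a generic extension of $V_\infty$ by that copy.

By Lemma 3.5(b), X has size at most |κ| in V[g]. So V[g][G] is an extension of V by a forcing of size κ. The copy of the algebra can therefore be taken on an ordinal below

$$\big((2^{2^\kappa})^+\big)^V<\beth_\omega(\kappa)\le\pi(\beth_\omega(\kappa)).$$

Thus $V_\infty$ satisfies the following first order statement about π(κ). Some forcing of size less than $\beth_\omega(\pi(\kappa))$ adds a set X such that the model generated by the ground model and X satisfies AD⁺ + AD_ℝ + Θ = π(κ). If κ is regular, Theorem A(3) lets us add DC and the regularity of Θ.

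By elementarity of π, the same statement holds of κ in V. By Grigorieff's theorem [Gr], a model of the form V(X) inside a generic extension of V is a symmetric extension of V. ∎

**Proof of Theorem C.** (1) Take $M=\pi(H_{\kappa^+})$. By Theorem A(2), it has height κ⁺ and largest cardinal Θ. By Theorem A(3), the model in (C3) is contained in N. It has the same reals as N, so it satisfies AD.

Suppose □_κ holds. Let a ⊆ κ⁺ code a □_κ-sequence together with surjections from κ onto each nonzero α < κ⁺. Then L[a] computes κ⁺ and satisfies □_κ, and its subsets of κ lie in $L_{\kappa^+}[a]$. So

$$M=(L_{\kappa^+}[\pi(a)],\in,\pi(a))$$

satisfies (C1)–(C3) and the conclusion of (C4).

Conversely, that conclusion gives a coherent sequence of clubs on κ⁺ with order types at most ν < κ⁺. In ZFC there is a coherent sequence of clubs on the limit ordinals up to ν with order types at most κ. Thinning the first sequence by the second gives □_κ.

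(2) If $\alpha^\omega$ is computed in L(Γ,ℝ\*), then the model in (C3) is again contained in N, and the same proof works.

Now suppose that M satisfies (C1)–(C3) with $\alpha^\omega$ computed in V(ℝ\*), and let N′ be the model in (C3). Then $\omega_1^{N'}=\kappa<\Theta^{N'}\le\kappa^+$. The ordinal $\Theta^{N'}$ is a limit cardinal of N′, and N′ has no cardinals strictly between ν and κ⁺. So $\kappa<\Theta^{N'}\le\nu$. Hence N′ contains a cofinal ω-sequence in κ from V. This contradicts the regularity of ω₁ under AD.

(3) Neeman and Steel [NS] prove that if κ is Woodin, SBH_κ holds, and both □(κ) and □_κ fail, then there is an inner model with a subcompact cardinal. A measurable κ fails □(κ). So if there is no such inner model, then □_κ holds. Part (1) gives the required M in either case. ∎
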